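\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}\newcommand{\PP}{\mathbb P}\newcommand{\OO}{\mathscr O}
\newcommand{\cQ}{\mathcal Q}\newcommand{\rQ}{\mathrm Q}
\newcommand{\fX}{\mathfrak X}\newcommand{\fW}{\mathfrak W}\newcommand{\fT}{\mathfrak T}
\newcommand{\MF}{\mathsf{MF}}\newcommand{\cs}{\mathsf{cs}}
\newcommand{\Mbar}{\overline{\mathcal M}{}^{\hat\mu}}
\DeclareMathOperator{\Quot}{Quot}\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Hom}{Hom}
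\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Filt}{Filt}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\title[Canonical motives of Quot schemes and DT/PT]
{Canonical virtual motives of Quot schemes\\ and the motivic DT/PT correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a vector bundle on a projective Calabi--Yau $3$-fold $Y$. We construct an
orientation on $\Quot_Y(F,n)$ and compute the resulting Bussi--Joyce--Meinhardt motive.
It equals the class that Behrend--Bryan--Szendr\H{o}i (in rank $1$) and Ricolfi (in any
rank) defined from the local model on $\A^3$. This answers a question of Ricolfi.
When $H^1(Y,\Z/2)=0$, we go on to prove the motivic DT/PT correspondence in every
positive rank, with an explicit wall-crossing factor.
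\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Overview}
There are two ways to attach a virtual motive to the Quot scheme of points
$\Quot_Y(F,n)$ of a rank $r$ bundle on a projective Calabi--Yau $3$-fold.

The first, due to \cite{BBS} and \cite{R}, spreads the punctual contributions of
$\Quot_{\A^3}(\OO^{\oplus r},n)$ over $Y$ by means of the power structure. In terms of
$\zeta_Y(t)=\sum_k[\Sym^kY]t^k$, its generating function is
\begin{equation}\label{Zr}
\mathsf Z_r(Y,t)=\prod_{m\geq1}\prod_{j=0}^{rm-1}\zeta_Y\bigl(\LL^{j-1-rm/2}t^m\bigr).
\end{equation}

The second is the general definition of a motivic Donaldson--Thomas invariant. A moduli
space of sheaves on $Y$ is a d-critical locus, and an orientation on it determines a
motive $\MF$ \cite{J,BJM}. Only this second definition extends to other moduli spaces and
enters wall-crossing formulas. Ricolfi asked whether the two agree for some orientation,
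and noted that this was open even for $\Hilb^nY$ \cite[Section 5.3.1]{R}.

Our first result (proved in Theorem \ref{thm:relative}) says that they do. The
d-critical structure is defined for every $F$ in Section \ref{sec:dcrit}. For $F$ simple
and rigid, it is the one inherited from the moduli space of sheaves.

\begin{thm}\label{thmA}
Let $F$ be a vector bundle of rank $r$ on a Calabi--Yau $3$-fold $Y$. The d-critical loci
$\Quot_Y(F,n)$ carry natural orientations, for which
\[
\sum_{n\geq0}t^n\int_{\Quot_Y(F,n)}\MF=\mathsf Z_r(Y,t)
\qquad\text{in }\Mbar_\C[[t]].
\]
If $H^1(Y,\Z/2)=0$, the identity holds for every choice of orientations.
\end{thm}

Here $\Mbar_\C$ is the Grothendieck ring in which the motives of \cite{BJM} are defined.
We prove a finer identity, relative to $\Sym^nY$.

The second result concerns arbitrary Chern characters of positive rank. Fix a
polarisation and a class $v\in H^*(Y,\mathbb Q)$ of rank $r>0$, and put
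$v_m=v-(0,0,0,m)$. Let $\mathsf{DT}_m$ be the motivic invariant of $\mu$-stable
sheaves of class $v_m$. Let $\mathsf{PT}_m$ be that of \emph{PT objects} of class $v_m$.
These are the complexes $E$, concentrated in degrees $0$ and $1$, such that
\[
h^0(E)\text{ is $\mu$-stable},\qquad \dim h^1(E)\leq 0,\qquad
\Hom(Q[-1],E)=0\ \text{ whenever }\dim Q=0.
\]
Both invariants are formed with the orientation data of Joyce--Upmeier \cite{JU}.
The following is proved in Theorem \ref{thm:dtpt}.

\begin{thm}\label{thmB}
Assume $H^1(Y,\Z/2)=0$. Then
\[
\sum_m\mathsf{DT}_m\,t^m=\mathsf Z_r(Y,t)\cdot\sum_m\mathsf{PT}_m\,t^m
\]
as Laurent series over $\mathsf R=\Mbar_\C[(\LL^k-1)^{-1}:k\geq1]$.
\end{thm}

For $v=(1,0,-\beta,0)$ this is the motivic DT/PT correspondence between Hilbert schemes of
curves and moduli spaces of stable pairs, in an arbitrary curve class $\beta$. It applies,
for instance, to every smooth quintic.

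\subsection*{Related work}
The numerical DT/PT correspondence is due to Toda and Bridgeland in rank $1$ \cite{T1,Br}
and to Toda in higher rank \cite{T2}. A local version is in \cite{BR}. Davison and Ricolfi
proved a motivic version along a smooth curve, for motives defined through local models
\cite{DR}. Ricolfi and Savvas identified the d-critical structure on $\A^3$ with the trace
potential, and showed that it models the compact case analytically locally \cite{RS}.

An analytic local model does not determine a class in the Grothendieck ring, and it does not
provide an orientation. The new steps in Theorem \ref{thmA} address these two points. We
construct the orientation, and we show that $\MF$ is invariant under isomorphisms of
\emph{formal} neighbourhoods, which exist Zariski locally on the strata of $\Sym^nY$.

For Theorem \ref{thmB} we use Toda's two filtrations and the wall-crossing strategy of
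Kontsevich--Soibelman \cite{KS}. The integral identity needed for it is Bu's \cite{Bu};
see \cite{KPS,Des} for sheaf-theoretic versions. Our part is to check that this identity
applies on the DT/PT wall in any rank, and to evaluate the wall-crossing factor by
Theorem \ref{thmA}.

\subsubsection*{Conventions}
We work over $\C$. A Calabi--Yau $3$-fold is a smooth connected projective $3$-fold $Y$ with
$H^1(Y,\OO_Y)=0$ and a chosen nowhere vanishing $3$-form $\Omega$. The universal quotient on
a Quot scheme is $\cQ$, the projection along the $3$-fold is $p$, and the Quot-to-Chow
morphism is $\sigma$.

\section{Preliminaries}

\subsection{d-critical loci}\label{sec:prelim}
Our reference is \cite[Section 2]{J}. A scheme $X$ has a sheaf $\mathcal S^0_X$, functorial
under all morphisms. If $X\subset U$ is closed with ideal $I$ and $U$ is smooth, its sections
are the classes $f\in\OO_U/I^2$ with $\mathrm df\in I\Omega_U$ and $f|_{X_{\rm red}}=0$. By
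Krull's intersection theorem, a section is determined by its restrictions to the Artinian
subschemes of $X$.

A \emph{d-critical structure} is a section $s$ that Zariski locally has the form $f+I^2$, with
$X=Z(\mathrm df)\subset U$. Such a pair $(U,f)$ is a \emph{critical chart}. Around any point
$x$ there is a chart with $\dim U=\dim T_xX$. Smooth pullbacks of d-critical structures are
d-critical.

There is a line bundle $K_{X,s}$ on $X_{\rm red}$, with an isomorphism
$K_{X,s}\cong K_U^{\otimes2}$ in each chart. At each closed point there is a canonical
isomorphism
\[
\kappa_x\colon K_{X,s}|_x\longrightarrow(\det T_x^*X)^{\otimes2}.
\]
In a chart, $\kappa_x$ is induced by the exact sequence
\[
0\to T_xX\to T_xU\xrightarrow{\ \mathrm{Hess}f\ }T_x^*U\to T_x^*X\to0.
\]
An \emph{orientation} is a line bundle $\Lambda$ on $X_{\rm red}$ with an isomorphism
$\Lambda^{\otimes2}\cong K_{X,s}$. Two orientations differ by a $\mu_2$-torsor. All of this
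has a complex analytic version, compatible with analytification.

\subsection{The motive of an oriented d-critical locus}
Let $\Mbar_X$ be the ring of \cite{BJM}. It is the quotient of the monodromic Grothendieck
ring over $X$, with $\LL$ inverted and with the convolution product, in which the class
$\Upsilon(P)$ of a $\mu_2$-torsor $P$ is made multiplicative in $P$. It receives a map from
$K_0(\mathrm{Var}_X)[\LL^{-1/2}]$. We write $\int_X$ for pushforward to a point.

For a function $f$ on a smooth variety $U$, let $\MF_{U,f}=\LL^{-\dim U/2}[-\phi_f]$ be the
normalised motivic vanishing cycle. Its restriction to a subvariety $W\subset f^{-1}(0)$ is
determined by $\dim U$ and by the $\mu_k$-varieties over $W$
\begin{equation}\label{jets}
\bigl\{\gamma\colon\Spec\C[\tau]/\tau^{k+1}\to U\ \big|\
\gamma(0)\in W,\ f(\gamma)=\tau^k\bigr\},\qquad k\geq1.
\end{equation}

By \cite[Theorem 5.10]{BJM}, an oriented d-critical locus has a unique motive
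$\MF_X\in\Mbar_X$ that equals $\MF_{U,f}\cdot\Upsilon(P_U)$ on each critical chart. Here
$P_U$ is the torsor of isomorphisms $\Lambda\to K_U$ whose square is the given isomorphism
$\Lambda^{\otimes2}\cong K_U^{\otimes2}$. By the Thom--Sebastiani theorem, $\MF$ is
multiplicative under products.

\subsection{The local model}
The scheme $\rQ_0=\Quot_{\A^3}(\OO^{\oplus r},n)$ is the critical locus of
$f_{r,n}=\mathrm{Tr}\,A[B,C]$ on the smooth non-commutative Quot scheme $U_0$
\cite[Theorem 2.6]{BR}. We call $K_{U_0}$ its \emph{standard orientation}. For this
orientation, $\MF_{\rQ_0}=\MF_{U_0,f_{r,n}}$.

For a smooth quasi-projective $3$-fold $V$, set
\[
\mathsf S_{r,n}(V)=\LL^{-rn/2}\sum_{\alpha\vdash n}\LL^{-\sum_m\alpha_m}
\Bigl[\,\prod_m\Sym^{\alpha_m}(V\times\PP^{rm-1})\to\Sym^nV\Bigr].
\]
Here $\alpha$ has $\alpha_m$ parts of size $m$, and the points of the $m$-th factor are
counted with multiplicity $m$. Equations (5.6) and (5.9) of \cite{R} state that
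\begin{equation}\label{local}
\sigma_!\MF_{\rQ_0}=\mathsf S_{r,n}(\A^3).
\end{equation}
The cell decomposition of projective space and the relation
$\zeta_{V\times\A^1}(t)=\zeta_V(\LL t)$ give
\begin{equation}\label{SZ}
\sum_nt^n\int_{\Sym^nV}\mathsf S_{r,n}(V)=\mathsf Z_r(V,t).
\end{equation}

\section{d-critical structures and orientations on Quot schemes}\label{sec:dcrit}

\subsection{Additivity and locality}
We use the $(-1)$-shifted symplectic form of \cite{PTVV} in the description given by
Brav--Dyckerhoff \cite{BD}. Let $V$ be $Y$ or $\A^3$, with a volume form $\omega$. Since
$HH_i(V)=0$ for $i>3$, we have $HC^-_3(V)=HH_3(V)=H^0(V,K_V)$. So $\omega$ is a negative
cyclic class.

Let $\mathcal E$ be a perfect complex on $T\times V$, with support proper over a scheme $T$.
The functor
\[
\Perf(V)\to\Perf(T),\qquad G\mapsto\mathbf Rp_*(G\otimes\mathcal E)
\]
carries $\omega$ to a class in $HC^-_3(T)$. Its weight $2$ part is a closed $2$-form of
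degree $-1$ on $T$. Up to a universal constant, this is the pullback of the symplectic form on
the moduli stack of complexes.

On a classical scheme, closed $2$-forms of degree $-1$ correspond to sections of
$\mathcal S^0_T$. This correspondence produces the d-critical structures of \cite{BBJ,BBBJ};
see also \cite{KPS}. We denote the resulting section by
\[
\cs_\omega(\mathcal E)\in H^0(T,\mathcal S^0_T).
\]
It is linear in $\omega$ and commutes with base change. It is additive on exact triangles,
by the additivity theorem for cyclic homology.

\begin{lemma}\label{lem:locality}
Let $T$ be local Artinian, and let $\cQ$ be a $T$-flat family of $0$-dimensional sheaves on
$V$. Then $\cs_\omega(\cQ)$ depends only on $\cQ$ and on the formal completion of
$(V,\omega)$ along its support.
\end{lemma}

\begin{proof}
Let $V_N$ be the $N$-th infinitesimal neighbourhood of the support. For large $N$, the sheaf
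$\cQ$ lives on $T\times V_N$, so the above functor factors through $\Perf(V_N)$. It suffices
to show that the image of $\omega$ in $HC^-_3(V_N)$ is determined by the form
$\omega|_{V_N}$.

The ring $\OO(V_N)$ is a product of graded algebras $\C[x_1,x_2,x_3]/\mathfrak m^{N+1}$. In
degree zero, $HC^-_3$ vanishes. In positive degrees, Connes' periodicity operator is zero
\cite[Theorem 4.1.13]{Loday}. Hence $HC^-_3(V_N)\to HH_3(V_N)$ is injective. The image of
$\omega$ in $HH_3(V_N)$ is the antisymmetrisation of $\omega|_{V_N}\in\Omega^3_{V_N}$.
\end{proof}

Now let $F$ be any vector bundle of rank $r$ on $Y$, and put
\[
\rQ=\Quot_Y(F,n),\qquad s=-\cs_\Omega(\cQ).
\]
The map from $\rQ$ to the stack of $0$-dimensional sheaves is smooth, as $\rQ$ is open in
the vector bundle with fibres $\Hom(F,Q)$. So $s$ is a d-critical structure.

If $\mathcal K$ is the universal kernel, additivity gives $s=\cs_\Omega(\mathcal K)$, because
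a constant family contributes zero. For $F$ simple and rigid, $\mathcal K$ embeds $\rQ$ as an
open subscheme of the moduli space of simple sheaves \cite[Section 3.3]{R}. Thus $s$ is the
structure that appears in Ricolfi's question.

By \cite{RS}, the d-critical structure on the stack of $0$-dimensional sheaves on $\A^3$ is
given by the trace potential. We may therefore fix a constant volume form $\omega_0$ on
$\A^3$ such that $-\cs_{\omega_0}(\cQ)$ is the structure $s_0$ defined by $f_{r,n}$ on
$\rQ_0$.

\subsection{Orientation: construction}
Consider the line bundle
\[
\Lambda=\det\bigl(p_*\mathscr Hom(F,\cQ)\bigr)^{-1}.
\]
At a point $q=[F\twoheadrightarrow Q]$ we have an exact sequence
\[
0\to\End(Q)\to\Hom(F,Q)\to T_q\rQ\to\Ext^1(Q,Q)\to0.
\]
It gives $\det T^*_q\rQ=\Lambda_q\otimes D_Q$, where
$D_Q=\det\End(Q)\otimes\det\Ext^1(Q,Q)^{-1}$. Through $\kappa_q$, an isomorphism
$\Lambda_q^{\otimes2}\to K_{\rQ,s}|_q$ is the same as a nonzero vector in $D_Q^{\otimes2}$.

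In the local model, write $\mathcal V$ for the tautological bundle of rank $n$. The tangent
bundle of $U_0$ is the cokernel of
$\mathscr End\,\mathcal V\to(\mathscr End\,\mathcal V)^{\oplus3}\oplus\mathcal V^{\oplus r}$.
Hence $K_{U_0}|_{\rQ_0}=\Lambda$, and the standard orientation gives vectors
$\theta_0(Q)\in D_Q^{\otimes2}$. The Hessian of $f_{r,n}$ does not involve the framing
vectors. So $\theta_0(Q)$ is computed from the self-dual complex
\[
\End_\C Q\to(\End_\C Q)^{\oplus3}\to(\End_\C Q)^{\oplus3}\to\End_\C Q,
\]
and it does not depend on the surjection $\OO^{\oplus r}\to Q$.

Let $Q$ be supported at $y_1,\dots,y_\ell\in Y$. A \emph{frame} is an isomorphism $\varphi$
from the completion of $Y$ at these points to the completion of $\A^3$ at $\ell$ distinct
points, such that $\varphi^*\omega_0=\Omega$. A frame identifies $D_Q$ with $D_{\varphi_*Q}$,
so it yields a vector
\[
\theta_\varphi(Q)=\varphi^*\theta_0(\varphi_*Q)\in D_Q^{\otimes2}.
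\]

\begin{lemma}\label{lem:frame}
The vector $\theta(Q)=\theta_\varphi(Q)$ is independent of the frame.
\end{lemma}

\begin{proof}
Self-extensions of $Q$ have length $2n$, so only the $2n$-jet of $\varphi$ matters. These jets
form a variety
\[
\Phi\cong\mathrm{Conf}_\ell(\A^3)\times G^\ell.
\]
Here $\mathrm{Conf}_\ell$ is the space of $\ell$ ordered distinct points, and $G$ is an
extension of $\mathrm{SL}_3$ by a unipotent group.

Trivialise $F$ near the support. Then $\varphi\mapsto\varphi_*q$ is a morphism
$\Phi\to\rQ_0$. Along it, the Zariski tangent spaces are algebraically identified with
$T_q\rQ$. In particular the Hessian has constant rank, so $\kappa$ varies algebraically.
Therefore $\varphi\mapsto\theta_\varphi(Q)$ is a nowhere vanishing regular map from $\Phi$ to
a fixed line.

Such a map is constant. Indeed, $G$ is connected and has no nontrivial characters, and
$\mathrm{Conf}_\ell(\A^3)$ is the complement in affine space of a closed set of codimension
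at least $3$.
\end{proof}

\begin{prop}\label{prop:orientation}
The vectors $\theta(Q)$ define an orientation $\Lambda^{\otimes2}\cong K_{\rQ,s}$.
\end{prop}

\begin{proof}
Fix $q\in\rQ$. Choose small disjoint analytic neighbourhoods of the points of its support, and
trivialise $F$ on them. Embed their union in $\C^3$ so that $\omega_0$ pulls back to $\Omega$.
This is possible: integrate the density of $\Omega$ along one coordinate.

We obtain a biholomorphism from a neighbourhood of $q$ onto an analytic open subset of
$\rQ_0$. By Lemma \ref{lem:locality}, it matches $s$ with $s_0$ on all Artinian subspaces. So
it is an isomorphism of analytic d-critical loci, and it respects the canonical bundles and
the maps $\kappa$.

By Lemma \ref{lem:frame}, the standard orientation pulls back to $\theta$ at every point of
this neighbourhood. Thus $\theta$ is a holomorphic isomorphism of line bundles on
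$\rQ_{\rm red}$. Since $\rQ$ is projective, $\theta$ is algebraic.
\end{proof}

\subsection{Uniqueness of the orientation}

\begin{lemma}\label{lem:unique}
If $H^1(Y,\Z/2)=0$, all orientations of $(\rQ,s)$ are isomorphic.
\end{lemma}

\begin{proof}
We must show that $H^1(\rQ,\Z/2)=0$. The punctual Quot scheme is the fixed locus of the
unipotent group $1+\mathfrak m/\mathfrak m^n$ on a Grassmannian of quotients of
$(\OO/\mathfrak m^n)^{\oplus r}$. For a connected unipotent group acting on a connected
complete scheme, the fixed locus is connected and has the same algebraic fundamental group
\cite{Hor}.

The fibres of $\sigma$ are products of punctual Quot schemes. They are therefore connected and
have no nontrivial double covers. By the Leray spectral sequence,
$H^1(\rQ,\Z/2)=H^1(\Sym^nY,\Z/2)$. This group vanishes, because $\pi_1(\Sym^nY)$ is a quotient
of $\pi_1(Y)$.
\end{proof}

\section{The canonical motive of the Quot scheme}

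\subsection{Formal invariance}

\begin{prop}\label{prop:formal}
Let $(X,s,\Lambda)$ and $(X',s',\Lambda')$ be oriented d-critical loci of finite type. Let
$G\colon\widehat X_Z\to\widehat X'_{Z'}$ be an isomorphism between their completions along
reduced closed subschemes. Assume the following.
\begin{enumerate}
\item $G^*s'=s$ on every Artinian subscheme of $\widehat X_Z$ supported at a closed point.
\item There is an isomorphism $G^*\Lambda'|_Z\to\Lambda|_Z$ whose square, at each closed point
$x$, corresponds under $\kappa$ to $(\det\mathrm dG_x^*)^{\otimes2}$.
\end{enumerate}
Then $\MF_X|_Z=G^*(\MF_{X'}|_{Z'})$ in $\Mbar_Z$.
\end{prop}

\begin{proof}
By noetherian induction, it suffices to prove the identity on a dense open subset of each
irreducible subvariety $W\subset Z$. Shrink $W$ so that it is smooth and affine, and so that
$d=\dim T_xX$ is constant on it. Put $W'=G(W)$.

After shrinking again, choose affine critical charts $(U,f)$ and $(U',f')$ of dimension $d$
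that contain $W$ and $W'$ as closed subvarieties. Choose \'etale coordinates
$x_1,\dots,x_d$ on $U$. Let $J$ be the ideal of $W$, and let
$I=(\partial_1f,\dots,\partial_df)$. Since $T_xX=T_xU$ along $W$, all second derivatives of $f$
lie in $J$. Hence $I\subset J^2$.

By smoothness of $U'$, the map $G$ lifts to
$\widetilde G\colon\widehat U_W\to\widehat U'_{W'}$. This lift is an isomorphism on $W$ and on
tangent spaces, so it is an isomorphism. By (1), the function $\widetilde G^*f'-f$ lies in
$I^2$ after completion at each closed point of $W$. It therefore lies in
$I^2\OO(\widehat U_W)$. Writing $\partial f$ for the column of partial derivatives, we get
\[
\widetilde G^*f'-f=(\partial f)^{\mathsf T}a\,(\partial f)
\]
for a matrix $a$ over $\OO(\widehat U_W)$.

For a column $\delta$ with entries in $J$, Taylor's formula reads
\[
f(x+\delta)=f+(\partial f)^{\mathsf T}\delta+\delta^{\mathsf T}H(\delta)\delta.
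\]
Here $H(\delta)$ is a power series in $\delta$ whose values have entries in $J$. Take
$\delta=b\,\partial f$ for a matrix $b$. Then $f(x+\delta)=\widetilde G^*f'$ as soon as
\[
b=a-b^{\mathsf T}H(b\,\partial f)\,b.
\]
The right hand side is a $J$-adic contraction in $b$, so there is a solution.

The entries of $\delta$ lie in $J^2$. Hence $x\mapsto x+\delta$ is an automorphism of
$\widehat U_W$ that is the identity on $W$ and on $T_U|_W$. Composing its inverse with
$\widetilde G$, we obtain an isomorphism
\[
(\widehat U_W,f)\cong(\widehat U'_{W'},f')
\]
with differential $\mathrm dG$ along $W$. It identifies the varieties \eqref{jets}, so
$\MF_{U,f}|_W=G^*\MF_{U',f'}|_{W'}$.

Finally, the Hessians vanish along $W$ and $W'$. There the chart isomorphisms for the canonical
bundles coincide with $\kappa$. So (2) identifies the torsors $P_U|_W$ and $G^*P_{U'}|_{W'}$,
and the result follows.
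\end{proof}

\subsection{The motive over the symmetric product}

\begin{theorem}\label{thm:relative}
For the orientation of Proposition \ref{prop:orientation}, one has
\[
\sigma_!\MF_\rQ=\mathsf S_{r,n}(Y)\qquad\text{in }\Mbar_{\Sym^nY}.
\]
\end{theorem}

Together with \eqref{SZ} and Lemma \ref{lem:unique}, this proves Theorem \ref{thmA}.

\begin{proof}
It suffices to prove the identity over a dense open subset of each irreducible subvariety
$\Sigma\subset\Sym^nY$. Shrinking $\Sigma$, we may assume the following.
\begin{itemize}
\item $\Sigma$ is smooth and affine, and the supports of its cycles form a finite \'etale cover
$C\subset\Sigma\times Y$ of $\Sigma$.
\item $C\subset\Sigma\times V$ for an affine open set $V\subset Y$ on which $F$ is trivialised.
\item There is an \'etale map $\rho\colon V\to\A^3$ that is injective on the support of each
cycle in $\Sigma$.
\end{itemize}
Then $\mathrm{id}\times\rho$ maps $C$ isomorphically onto a closed subscheme
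$C'\subset\Sigma\times\A^3$.

\smallskip\noindent\emph{Step 1: a family of frames.}
Use $\rho$ to identify the completions of $\Sigma\times V$ along $C$ and of
$\Sigma\times\A^3$ along $C'$ with $C\times\widehat{\A}^3$. Let $\xi_1,\xi_2,\xi_3$ be the
coordinates centred on $C$. Relative to $\Sigma$ we have $\Omega=u\,\omega_0$, with $u$ a unit
of $\OO(C)[[\xi]]$. The formula
\[
\varphi(\xi)=\Bigl(\int_0^{\xi_1}u\,\mathrm d\xi_1,\ \xi_2,\ \xi_3\Bigr)
\]
defines an isomorphism of the two completions over $\Sigma$. Its fibre $\varphi_c$ is a frame
for every $c\in\Sigma$.

Set $X=\Sigma\times\rQ$ and $X'=\Sigma\times\rQ_0$. Give them the pulled back d-critical
structures and the orientations $K_\Sigma\boxtimes\Lambda$. Consider the reduced closed
subschemes
\[
Z=\{(c,q):\sigma(q)=c\},\qquad Z'=\{(c,q):\sigma(q)=\rho(c)\}.
\]
A family of quotients parameterised by $\widehat X_Z$ is a family of quotients of
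$\OO^{\oplus r}$ on the completion along $C$. The same holds for $Z'$ and $C'$. Hence
\[
G(c,q)=(c,\varphi_{c*}q)
\]
defines an isomorphism $G\colon\widehat X_Z\to\widehat X'_{Z'}$.

\smallskip\noindent\emph{Step 2: the d-critical structures agree.}
Cover $\rQ$ by finitely many affine critical charts $(U,f)$. For each one, let $I$ be the
Jacobian ideal, let $J$ be the ideal of $Z$ in $\Sigma\times U$, and set
$N=\OO(\Sigma\times U)/I^2$. Apply generic freeness to $\bigoplus_kJ^kN/J^{k+1}N$. After
shrinking $\Sigma$, all the modules $N/J^kN$ are free over $\OO(\Sigma)$.

Lift the second component of $G$ to a map $\widetilde G$ from the $J$-adic completion of
$\Sigma\times U$ to $U_0$. Let $h$ be the class of $\widetilde G^*f_{r,n}-f$ in
$\varprojlim N/J^kN$.

For a closed point $c\in\Sigma$, the map $G$ on the fibre over $c$ is induced by the single
frame $\varphi_c$. By Lemma \ref{lem:locality}, $h$ vanishes in the fibre of each $N/J^kN$ over
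$c$. These modules are free and $\Sigma$ is reduced, so $h=0$. This verifies condition (1) of
Proposition \ref{prop:formal}.

\smallskip\noindent\emph{Step 3: the orientations agree.}
The map $G$ identifies the bundles $p_*\cQ$, and hence the line bundles $\Lambda$. Its
differential is block triangular. The diagonal blocks are the identity of $T_c\Sigma$ and the
map on $T_q\rQ$ induced by $\varphi_c$. Condition (2) thus amounts to
$\theta(Q)=\theta_{\varphi_c}(Q)$, which is Lemma \ref{lem:frame}.

\smallskip\noindent\emph{Step 4: conclusion.}
The motives of $X$ and $X'$ are the pullbacks of $\MF_\rQ$ and $\MF_{\rQ_0}$, multiplied by
$\LL^{-\dim\Sigma/2}$. Apply Proposition \ref{prop:formal}, push forward to $\Sigma$, and use
\eqref{local}. This gives
\[
(\sigma_!\MF_\rQ)|_\Sigma=\rho^*(\sigma_!\MF_{\rQ_0})=\rho^*\mathsf S_{r,n}(\A^3),
\]
where $\rho$ now denotes the map $\Sigma\to\Sym^n\A^3$.

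The map $\rho$ is injective on supports. So it induces bijective morphisms from the varieties
defining $\mathsf S_{r,n}(Y)|_\Sigma$ to those defining $\rho^*\mathsf S_{r,n}(\A^3)$. The two
classes are therefore equal.
\end{proof}

\section{The higher rank motivic DT/PT correspondence}

\subsection{The integral identity}
Let $\fX$ be the stack of perfect complexes $E$ on $Y$ with $\Ext^{<0}(E,E)=0$. It is an Artin
stack, locally of finite type and with affine diagonal. It has a $(-1)$-shifted symplectic
derived enhancement.

Write $\Grad(\fX)$ and $\Filt(\fX)$ for the stacks of maps to $\fX$ from $B\mathbb G_m$ and
$[\A^1/\mathbb G_m]$. There are morphisms
\[
\Grad(\fX)\xleftarrow{\ \mathrm{gr}\ }\Filt(\fX)\xrightarrow{\ \mathrm{ev}\ }\fX.
\]
A \emph{quotient chart} is a representable \'etale morphism $\fW=[\Spec A/H]\to\fX$, with $H$ a
product of general linear groups. The fibre product of two quotient charts is again one. We use
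four results from the literature.

\begin{enumerate}
\item[(a)] \cite{JU}. The stack $\fX$ has an orientation compatible with direct sums. That is,
the orientation it induces on the stack of graded objects $E_1\oplus E_2$ is isomorphic to the
product orientation of $\fX\times\fX$. We fix this orientation.

\item[(b)] \cite{AHHR,AHR}. Let $x$ be a point of $\fX$, not necessarily closed, with reductive
stabiliser. Then there is a quotient chart with a point over $x$ at which it induces an
isomorphism of residual gerbes.

\item[(c)] \cite{Bu}. A representable \'etale morphism $\fW\to\mathfrak Y$ of such stacks
induces a representable \'etale morphism on $\Grad$, and
$\Filt(\fW)=\Grad(\fW)\times_{\Grad(\mathfrak Y)}\Filt(\mathfrak Y)$.

\item[(d)] \cite{BBBJ,Bu}. A quotient chart has a motive $\nu_\fW$. Its pullback to a scheme $T$,
smooth of relative dimension $d$ over $\fW$, is $\LL^{d/2}\MF_T$. After inverting all
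$\LL^k-1$, it satisfies the integral identity
\[
\mathrm{gr}_!\,\mathrm{ev}^*\nu_\fW=\LL^{\operatorname{vdim}\Filt(\fW)/2}\,\nu_{\Grad(\fW)}.
\]
\end{enumerate}

Let $T\to\fX$ be a morphism from a variety, and suppose that each scheme-theoretic point of $T$
lifts to a quotient chart over its own residue field. Spreading out these lifts, we can stratify
$T$ so that each stratum lifts. Pulling back the motives $\nu_\fW$ then defines a motive $\nu$
on $T$. It does not depend on the lifts, since two lifts factor through the fibre product of
their charts.

Now let $\fT\to\fX$ be a morphism from a stack of finite type with affine stabilisers, and
suppose that its field-valued points lift in the same way. Stratify $\fT$ by quotients
$[T_i/\GL_{N_i}]$, and set
\[
\int_\fT\nu=\sum_i[\GL_{N_i}]^{-1}\int_{T_i}\nu\in\mathsf R.
\]
As usual for motives of stacks, this is independent of the choices. It is also unchanged by
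morphisms over $\fX$ that are equivalences on $\C$-points.

\subsection{The wall}
We work in the heart obtained by tilting $\mathrm{Coh}(Y)$ at the $0$-dimensional sheaves. Its
objects have no $0$-dimensional subsheaves in $h^0$, and have $0$-dimensional $h^1$. The objects
$Q[-1]$, with $Q$ of finite length, form a Serre subcategory.

Let $\mathscr W$ be the class of objects $E$ of this heart such that $h^0(E)$ is torsion free
and $\mu$-stable. The \emph{hull} of $E$ is the largest subsheaf
$E^+\subset h^0(E)^{\vee\vee}$ that contains $h^0(E)$ with finite colength. It satisfies
$\Ext^1(Q,E^+)=0$ for all $Q$ of finite length. Over a field extension of $\C$, stability means
geometric stability.

\begin{lemma}\label{lem:lift}
Let $k/\C$ be a field extension. Let $E\in\mathscr W$ and a sheaf $Q$ of finite length be defined
over $k$. Then $E$ and $Q[-1]$ lift over $k$ to quotient charts. The graded point
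$E\oplus Q[-1]$ lifts over $k$ to $\Grad(\fW)$, for some quotient chart $\fW$.
\end{lemma}

\begin{proof}
In the tilted heart we have subobjects
\[
(E^+/h^0(E))[-1]\subset h^0(E)\subset E.
\]
The successive quotients are $(E^+/h^0(E))[-1]$, $E^+$ and $h^1(E)[-1]$. Refine the two outer
ones, and also $Q[-1]$, by their radical filtrations.

The Rees construction gives a filtration, defined over $k$, of the point $E\oplus Q[-1]$ of
$\Grad(\fX)$. The associated graded object is $E^+\oplus Q'[-1]$, with $Q'$ semisimple. There are
no nonzero maps between these two summands. So its automorphism group is
$\mathbb G_m\times\mathrm{Aut}(Q')$, which is reductive.

By (b), this object lifts over $k$ to a quotient chart $\fW$, together with both of its gradings.
Apply (c) to $\Grad(\fW)\to\Grad(\fX)$. It shows that the whole filtration lifts, and hence so
does the graded point $E\oplus Q[-1]$. The same argument applies to $E$ and $Q[-1]$ separately.
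\end{proof}

Let $\mathfrak D_m\subset\fX$ be the stack of $\mu$-stable sheaves of class $v_m$. It is of finite
type, and empty for $m\ll0$. Let $\mathfrak C_j\subset\fX$ be the stack of objects $Q[-1]$ with
$Q$ of length $j$.

Every object of $\mathscr W$ of class $v_m$ is an extension of a point of $\mathfrak C_j$ by a
point of $\mathfrak D_{m-j}$. So these objects form a bounded constructible set, and the same is
true of the subset $\mathfrak P_m$ of PT objects. By Lemma \ref{lem:lift} we can define
\[
\mathsf{DT}_m=(\LL^{1/2}-\LL^{-1/2})\int_{\mathfrak D_m}\nu,\qquad
\mathsf{PT}_m=(\LL^{1/2}-\LL^{-1/2})\int_{\mathfrak P_m}\nu.
\]
If the stack is $M\times B\mathbb G_m$ for a fine moduli scheme $M$, this normalisation gives
exactly $\int_M\MF_M$. We also set
\[
\mathsf A(t)=\sum_{j\geq0}t^j\int_{\mathfrak C_j}\nu\in1+t\mathsf R[[t]].
\]

\begin{lemma}\label{lem:ext}
Let $\mathfrak E_1,\mathfrak E_2\subset\fX$ be bounded constructible substacks. Assume that one of
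them consists of objects of $\mathscr W$ of a fixed class, and that the other is $\mathfrak C_j$.
Let $\fT$ be the stack of extensions $E_1\to E\to E_2$ with $E_i\in\mathfrak E_i$, mapped to $\fX$
by $E$. Then
\[
\int_\fT\nu=\LL^{-\chi(E_2,E_1)/2}\int_{\mathfrak E_1}\nu\int_{\mathfrak E_2}\nu.
\]
\end{lemma}

\begin{proof}
All the middle terms $E$ lie in $\mathscr W$, so the left hand side is defined. The stack $\fT$ is
the preimage under $\mathrm{gr}$ of $\mathfrak E_1\times\mathfrak E_2\subset\Grad(\fX)$. Since
$\chi(E_i,E_i)=0$, the virtual dimension of $\Filt(\fX)$ along $\fT$ is $-\chi(E_2,E_1)$.

Stratify $\mathfrak E_1\times\mathfrak E_2$ by quotients $[T/\GL_N]$. It suffices to prove the
identity after base change to each $T$. By Lemma \ref{lem:lift}, after stratifying $T$ we may
assume that $T\to\Grad(\fX)$ lifts to some $\Grad(\fW)$. By (c), the base change of $\fT$ is then
$T\times_{\Grad(\fW)}\Filt(\fW)$.

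By (d), the pushforward of $\nu$ from this stack to $T$ is
$\LL^{-\chi(E_2,E_1)/2}\nu_{\Grad(\fW)}|_T$. The relevant part of $\Grad(\fW)$ is \'etale over
$\fX\times\fX$. Its symplectic form is the sum of the two forms, and by (a) its orientation is the
product orientation. So Thom--Sebastiani gives $\nu_{\Grad(\fW)}|_T=\nu(E_1)\cdot\nu(E_2)$.
\end{proof}

\subsection{The wall-crossing formula}

\begin{theorem}\label{thm:dtpt}
Assume $H^1(Y,\Z/2)=0$, and let $v$ have rank $r>0$. Then
\[
\sum_m\mathsf{DT}_m\,t^m=\mathsf Z_r(Y,t)\sum_m\mathsf{PT}_m\,t^m.
\]
The identity remains true if both sums are restricted to objects with a given hull.
\end{theorem}

\begin{proof}
Every $E\in\mathscr W$ fits in two canonical exact sequences in the tilted heart (cf.~\cite{T2}):
\[
h^0(E)\to E\to h^1(E)[-1],\qquad\qquad Q[-1]\to E\to P.
\]
In the second one, $Q[-1]$ is the largest subobject of this form. It exists because the length of
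any such $Q$ is at most the sum of the lengths of $E^+/h^0(E)$ and $h^1(E)$. The quotient $P$ is
then a PT object.

Conversely, let $Q$ have finite length. Any extension of $Q[-1]$ by a $\mu$-stable sheaf lies in
$\mathscr W$, and so does any extension of a PT object by $Q[-1]$. In each case the extension is
the canonical sequence of its middle term. Thus the two stacks of extensions have the same
groupoid of $\C$-points over $\fX$, and the integrals of $\nu$ over them agree.

If $Q$ has length $j$ and $E$ has rank $r$, then $\chi(Q[-1],E)=rj=-\chi(E,Q[-1])$. So
Lemma \ref{lem:ext} gives
\begin{equation}\label{wc}
\mathsf A(\LL^{-r/2}t)\sum_m\mathsf{DT}_m\,t^m
=\mathsf A(\LL^{r/2}t)\sum_m\mathsf{PT}_m\,t^m.
\end{equation}
The objects $E$, $h^0(E)$ and $P$ have the same hull. Hence \eqref{wc} also holds with the hull
fixed.

To compute the ratio of the two factors, first take $r=1$ and the hull $\OO_Y$. The sheaves with
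this hull are parameterised by the Hilbert schemes of points. A PT object $P$ with this hull has
$h^0(P)=\OO_Y$. It splits, since $\Ext^2(Q,\OO_Y)=0$ for $Q$ of finite length. So $P=\OO_Y$.

By Lemma \ref{lem:unique}, the orientation that (a) induces on $\Hilb^nY$ is the one of
Proposition \ref{prop:orientation}. Theorem \ref{thmA} and \eqref{wc} now give
\[
\frac{\mathsf A(\LL^{1/2}t)}{\mathsf A(\LL^{-1/2}t)}=\mathsf Z_1(Y,t).
\]
For general $r$, the ratio telescopes:
\[
\frac{\mathsf A(\LL^{r/2}t)}{\mathsf A(\LL^{-r/2}t)}
=\prod_{i=1}^r\mathsf Z_1\bigl(Y,\LL^{\frac{r+1}2-i}t\bigr)
=\prod_{m\geq1}\prod_{i=1}^r\prod_{j=0}^{m-1}
\zeta_Y\bigl(\LL^{j+m(r-i)-1-rm/2}t^m\bigr).
\]
The integer $j+m(r-i)$ takes each value from $0$ to $rm-1$ exactly once. So this product is
\eqref{Zr}.
\end{proof}

The ideal sheaf of a Cohen--Macaulay curve is its own hull. We obtain the following statement for
the canonical motives, with no smoothness or rigidity assumption on the curve.

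\begin{corollary}
Assume $H^1(Y,\Z/2)=0$, and let $C\subset Y$ be a Cohen--Macaulay curve. The contribution of $C$ to
the motivic DT series equals $\mathsf Z_1(Y,t)$ times its contribution to the motivic stable pair
series, as Laurent series over $\mathsf R$.
\end{corollary}

\subsubsection{Two open questions}
Theorem \ref{thmA} holds for every Calabi--Yau $3$-fold, without inverting $\LL^k-1$. We do not
prove Theorem \ref{thmB} in that generality. The inverses enter through the stacks
$\mathfrak C_j$, and the hypothesis on $H^1(Y,\Z/2)$ enters through Lemma \ref{lem:unique}. For
fine moduli spaces, does the correspondence already hold in $\Mbar_\C$? When $H^1(Y,\Z/2)\neq0$,
does the Joyce--Upmeier orientation on $\Hilb^nY$ agree with that of
Proposition \ref{prop:orientation}?

\end{document}
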